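\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Res}{\mathcal N}
\begin{document}

\title{Localized Structures far above the Depinning Threshold in Driven Nonlinear Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stabilization of the critical nucleus by discreteness in driven sine-Gordon lattices with strong coupling $\beta$. We prove that stable nuclei persist in fields much larger than the depinning field $E_c$ of a flat front. In a chain they exist up to $E_*=\pi\sqrt\beta\,E_c$. On the square lattice they exist up to $E_*=(4\pi\sqrt\beta\,E_c^2)^{1/3}$, which exceeds $E_c$ by a factor exponentially large in $\sqrt\beta$. Both formulas give the asymptotically exact field above which the critical nucleus is no longer trapped. The trapping regions end in cusps of the same shape in both dimensions.
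\end{abstract}

\maketitle

The pinning of fronts by a lattice limits transport in charge-density-wave materials, Josephson junction arrays, and chains of excitable cells~\cite{floria,keener}. A flat front stays at rest until the driving field reaches a depinning threshold. Mitkov, Kladko, and Bishop~\cite{mkb} found that a localized nucleus can remain stable in fields where a single front already moves. They described this {\it hysteresis}, and the cusp at which it ends, by a weak-coupling expansion for a one-site nucleus in a chain, and they left higher dimensions open. Later theorems cover widely separated fronts~\cite{bs1,ruan} and weakly coupled planar lattices~\cite{bs2}, and planar patterns have been followed numerically~\cite{taylor}. At strong coupling the pinning is exponentially weak. It has been computed by formal asymptotics for flat fronts and their pairs~\cite{king,matthews,dean}. A recent rigorous study~\cite{cicalese} shows that pairs of fronts are pinned on coarse lattices and mobile on very fine ones, and leaves the intermediate regime open. We will show in this Letter that the hysteresis grows without bound with the coupling, and we will determine its size in one and two dimensions.

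We measure lengths in units of the kink width, so that the lattice spacing is $h=\beta^{-1/2}$. The dynamics are
\begin{equation}
u_t=\Res(u)\equiv\Delta_hu-\sin u+E,\qquad x\in h\mathbb Z^d,\quad d=1,2,
\label{model}
\end{equation}
where $\Delta_h$ is the nearest-neighbor Laplacian. This is the gradient flow of the energy
\[
\mathcal E=h^d\sum_x\left[\tfrac12|\nabla_hu|^2+1-\cos u-Eu\right],
\]
counted from the uniform state $u_-=\arcsin E$. For $d=1$ the stationary states are those of Ref.~\cite{mkb}. A {\it stable nucleus} is a nonuniform local minimum of $\mathcal E$ with $u-u_-$ square summable. The depinning field $E_c$ is the supremum of the fields at which the chain has a stationary front between $u_+=u_-+2\pi$ and $u_-$. We will recover the known formula~\cite{king}
\begin{equation}
E_c=\frac{\Lambda}{\pi}\,\beta A\,[1+o(1)],\qquad A=e^{-\pi^2/h},
\label{Ec}
\end{equation}
where $\Lambda\approx1118.83$ is Lazutkin's constant. All limits are for $h\to0$.

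In the continuum the kink is $\Phi_0(z)=4\arctan e^{-z}$. The critical nucleus is a kink-antikink pair or a circular droplet, and it is always unstable. On the lattice, the field that balances a nucleus of half-width $y$ turns out to be
\begin{equation}
F(y)=\begin{cases}
\dfrac{16}{\pi}e^{-2\lambda y}-g\sin\dfrac{2\pi y}{h}, & d=1,\\[3mm]
\dfrac{\varrho}{y}-\dfrac g2\sqrt{\dfrac hy}\,\sin\Bigl(\dfrac{2\pi y}{h}-\dfrac\pi4\Bigr), & d=2.
\end{cases}
\label{F}
\end{equation}
Here $\lambda=(2/h)\operatorname{arsinh}(h/2)$, and the constant $\varrho=4/\pi+O(h^2)$ is defined below. The amplitude satisfies $|g|=E_c[1+o(1)]$. Its two signs correspond to nuclei centered on a site and on a cell. A relation of the first type, an exponential plus a sine, is familiar from formal studies of homoclinic snaking~\cite{kozyreff,dean}. The second relation is, to our knowledge, new even at the formal level.

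Let $F_0$ be the first term of $F$, and let $S=|F_0'|$. Put
\begin{equation}
\begin{aligned}
E_*&=\pi\sqrt\beta\,E_c, & b&=E_*/E && (d=1),\\
E_*&=\bigl(4\pi\sqrt\beta\,E_c^2\bigr)^{1/3},\quad & b&=(E_*/E)^{3/2} && (d=2).
\end{aligned}
\label{Estar}
\end{equation}
Where $F\approx E$, the largest slope of the sine term is $bS[1+o(1)]$. Thus $F$ has rising pieces when $b>1$.

With each size $y$ we associate a profile $\varphi_y=\Phi_0(z)$. In the chain, $z=|x|-y$. In the plane, $z$ is the signed distance to a convex curve $\Gamma_y$, constructed below. This curve has the symmetry of the square, crosses the axes at distance $y$ from its center, and has radius of curvature $y[1+O(h^2)]$. Distances between states are measured in the maximum norm.

Our main result is the following. {\it Fix $\eta>0$, let $h$ be sufficiently small, and let $\eta E_*\le E\le A^{1/2}$. For $d=1,2$ and either centering:}

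({\it i}) {\it Suppose that $F$ increases on $[y_1,y_2]$ and that $F(y_1)+\eta hS\le E\le F(y_2)-\eta hS$. Let $y\in(y_1,y_2)$ solve $F(y)=E$. Then there is a stable nucleus within $O(h)$ of $\varphi_y$. Moreover, for some $c(\eta)>0$, every solution starting within $ch$ of $\varphi_y$ stays within $O(h)$ of it forever.}

({\it ii}) {\it If $E\ge(1+\eta)E_*$, then $F(y)=E$ has a single root $y$. The solution starting from $\varphi_y+\eta h$ tends to $u_+$ at every site, and the one starting from $\varphi_y-\eta h$ tends to $u_-$.}

Stable nuclei therefore exist up to $[1-o(1)]E_*$, and beyond $E_*$ the trap around the critical nucleus closes. By Eq.~(\ref{Ec}),
\[
E_*\simeq1119\,\beta^{3/2}e^{-\pi^2\sqrt\beta}\quad(d=1),\qquad
E_*\simeq117\,\beta^{5/6}e^{-(2\pi^2/3)\sqrt\beta}\quad(d=2).
\]
Over one period in $y$, the function $F$ drops by $hS$. Its rising piece spans a fraction
\begin{equation}
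\frac1\pi\left[\sqrt{b^2-1}-\arccos(1/b)\right]
\label{cusp}
\end{equation}
of this drop, to leading order and in both dimensions. The windows of stability thus open at $b=1$ as cusps of width proportional to $(b-1)^{3/2}$. They overlap for $b>4.61$.

In the plane, the radius at which trapping begins is asymptotic to $(4\sqrt\beta/\pi^2E_c)^{2/3}$ lattice spacings. In the chain, trapping begins when the number of sites $N=2y/h$ reaches
\[
N_*=\pi^2\beta-\sqrt\beta\,\ln\bigl(\pi\Lambda\beta^{3/2}/16\bigr)+o(\sqrt\beta).
\]
The stability region of the $N$-site nucleus hence extends to $\beta\simeq N/\pi^2$, where the field tends to zero. This is opposite to the trend stated for large $N$ in Ref.~\cite{mkb}.

Our proof rests on the fact that Eq.~(\ref{model}) preserves order. Call $u^-$ a strict subsolution if $\inf\Res(u^-)>0$, and $u^+$ a strict supersolution if $\sup\Res(u^+)<0$. We use two standard rules.

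The {\it trapping rule} assumes that $u^-<u^+$ at infinity, and at every site where the two are not within $1$ of the same multiple of $2\pi$. Then $u^-<u^+$ everywhere, since a nonnegative maximum of $u^--u^+$ would give $\Res(u^-)\le\Res(u^+)$. The set of states between $u^-$ and $u^+$ is invariant, and the flow from $u^-$ increases to a stationary state. If $u^\pm$ tend to constants on either side of $u_-$, then $\mathcal E$ is coercive on this set and has a minimizer there. By strictness the minimizer touches neither barrier, so it is a local minimum of $\mathcal E$.

The {\it sliding rule} concerns a stationary state $u\ge u^-$. At each site $0=\Res(u)\ge\Res(u^-)-Ch^{-2}(u-u^-)$, so the gap $u-u^-$ is bounded below. Hence $u$ lies above all members of a continuous family of strict subsolutions once it lies above one of them. The same holds for supersolutions with the order reversed.

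The main task is to build barriers $u_y^\pm$, continuous in $y$, such that
\begin{equation}
\Res(u_y^+)\le E-F(y)+o(hS),\qquad
\Res(u_y^-)\ge E-F(y)-o(hS),\qquad
u_y^\pm=\varphi_y+o(h).
\label{barrier}
\end{equation}
We do this for all $y$ such that $F_0(y)$ lies between fixed multiples of $E_*$ and $A^{1/2}$. Fix a small $\delta>0$. We write $p\lesssim q$, or $p=O_*(q)$, if $|p|\le A^{-C\delta}q$ for small $h$, with $C$ independent of $\delta$. This notation absorbs all powers of $h$. We take $\delta$ so small that $C\delta<10^{-3}$ in the finitely many estimates below.

We first construct a flat kink with an exponentially small error. Let $m(k)=4h^{-2}\sum_j\sin^2(hk_j/2)$, $k\in\mathbb R^2$, be the symbol of $-\Delta_h$. We remove its zeros on the reciprocal lattice as follows. Choose $M$ so that $h^2M(k/h)$ is a fixed smooth function with the symmetry of the square, positive for $k\ne0$ and constant for $|k|\ge2\sqrt2\pi$. We require $M=m$ for $h|k|\le2\sqrt2\pi-\delta$, except in the four discs of radius $\delta/h$ around the shortest reciprocal lattice vectors. Then $M\ge c\min(|k|^2,h^{-2})$.

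We work in the space $\mathcal X$ of functions of $z$ with norm
\[
\|p\|^2=\sum_{j\le n}\int(1+\omega^2)\,e^{2a|\omega|}\,|\partial_\omega^j\hat p|^2\,d\omega,\qquad a=\frac\pi2-\delta,\quad n=20.
\]
This is a Banach algebra of functions analytic for $|{\rm Im}\,z|<a$ and decaying like $|z|^{-n}$. Fourier multipliers with $n$ bounded derivatives act boundedly on it. The few differentiations and multiplications by $z$ below are paid for by lowering $a$ by $\delta$ or $n$ by one. For fixed $j>0$, the part of a unit vector of $\mathcal X$ at frequencies $h|\omega|\ge2\pi j-C\delta$ is $O_*(A^j)$ on the real axis.

Let $\nu=(\sin\theta,\cos\theta)$ be the normal to the front, $\tau=d\nu/d\theta$ its tangent, and $D=-i\partial_z$. We solve
\begin{equation}
M(D\nu)\Phi+\sin\Phi=0.
\label{profile}
\end{equation}
Put $\mathcal G=[1+M(D\nu)]^{-1}$ and $\mathcal G_0=(1+D^2)^{-1}$. For $\Phi=\Phi_0+\phi$ the equation reads
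\[
\phi=\mathcal G\left\{\phi-\sin(\Phi_0+\phi)+\sin\Phi_0-[M(D\nu)-D^2]\Phi_0\right\}.
\]
Both $\mathcal G-\mathcal G_0$ and $[M(D\nu)-D^2]\Phi_0$ are $O(h^2)$, together with their $\theta$ derivatives. At $h=0$ the linearization is $1-2\mathcal G_0\sech^2z$. This is a compact perturbation of the identity, and its kernel is spanned by the even function $\sech z$. The implicit function theorem on odd functions gives $\phi=O(h^2)$ in $\mathcal X$, again with all $\theta$ derivatives.

The operator $L=M(D\nu)+\cos\Phi$ annihilates $\Phi'$. At $h=0$ this zero eigenvalue is simple and lies below a gap, so two facts follow by perturbation. First, $LV=p$ is solvable in $\mathcal X$, with a uniform bound and with parity preserved, whenever $\langle p,\Phi'\rangle=0$. Second, $\langle LV,V\rangle\ge c\|V\|_M^2$ whenever $V$ is orthogonal to $\Phi'$ in the norm $\|V\|_M^2=\langle[1+M(D\nu)]V,V\rangle$.

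In the true lattice equation, $\Phi(\nu\cdot x-y)$ leaves the residual $r=(M-m)(D\nu)\Phi$. By symmetry we may take $|\theta|\le\pi/4$. Separating the contribution of the discs, we have
\begin{equation}
r=2\,{\rm Re}\left[e^{i\Omega z}\rho_\theta(z)\right]+O_*(A^{\sqrt2}),\qquad\Omega=\frac{2\pi}{h}\cos\theta.
\label{r}
\end{equation}
The amplitude $\rho_\theta$ is smooth and even in $\theta$, and it vanishes for $2\pi|\sin\theta|\ge\delta$. Its spectrum lies in $h|\omega|\le\delta$. Hence $\rho_\theta$ and its $\theta$ derivatives are $O_*(A)$ in $\mathcal X$.

The pinning force is read off at $\theta=0$. Since $r$ is real and odd, $\rho_0(-z)=-\overline{\rho_0(z)}$. We can therefore define a real number $g$ by $\int\rho_0\Phi'dz=-i\pi g$. As $\int(1-\cos\Phi)\Phi'dz=-2\pi$, the equation
\begin{equation}
LW=\rho_0-\tfrac{i}{2}\,g\,(1-\cos\Phi)
\label{W}
\end{equation}
has a solution $W=O_*(A)$ with the same symmetry as $\rho_0$. The corrected kink $K=\Phi+2\,{\rm Re}[e^{2\pi iz/h}W]$ obeys $K(-z)=2\pi-K(z)$. At the sites $x$, with $z=x-y$, it satisfies
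\begin{equation}
\Delta_hK-\sin K=g\sin(2\pi y/h)\,(1-\cos K)+O_*(A^{\sqrt2}).
\label{K}
\end{equation}

To find $g$ we use Gelfreich's proof of Lazutkin's formula~\cite{gelfreich}. The stationary chain at $E=0$ is the standard map with parameter $h^2$. Its two primary homoclinic orbits are the site-centered and bond-centered kinks, and they tend to $\Phi_0$. The lobe between them has area $(2/\pi)\Lambda A[1+o(1)]$, with $\Lambda>0$. This area is the difference of their actions~\cite{mmp}, which is $h$ times the difference of their energies.

On the other hand, Eq.~(\ref{r}) and Poisson summation give
\[
\frac{d}{dy}\mathcal E[\Phi(\cdot-y)]=h\sum_xr\,\Phi'=-2\pi g\sin\frac{2\pi y}{h}+O_*(A^{\sqrt2}).
\]
At $y=0$ and $y=h/2$ the linearized lattice operator is uniformly invertible on odd sequences, as is its continuum limit. The two exact kinks are therefore locally unique and within $O_*(A)$ of $\Phi(\cdot-y)$. Their energies differ from those of these approximations by $O_*(A^2)$. The lobe area is thus $2h^2|g|+O_*(A^{\sqrt2})$, and $|g|=(\Lambda/\pi)\beta A[1+o(1)]$.

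The field enters through the identity, valid for any function $\tilde E(x)$,
\begin{equation}
\Res(\arcsin\tilde E+U)=E-\tilde E+\Delta_h\arcsin\tilde E+\Delta_hU-\sqrt{1-\tilde E^2}\,\sin U+\tilde E(1-\cos U).
\label{identity}
\end{equation}
For $U=K(x-y)$ and $\tilde E=-g\sin(2\pi y/h)$, the right side is $E-\tilde E+O_*(A^{\sqrt2})$. If $E\le(1-\eta)|g|$, two members of this family on a rising arc of $\tilde E$ trap a stationary front. If $E\ge(1+\eta)|g|$, all members are strict subsolutions. A stationary front would lie above those with very negative $y$, hence above all of them, which is impossible. This proves $E_c=|g|[1+o(1)]$ and Eq.~(\ref{Ec}). Sliding $\Phi(\nu\cdot x-y)$ in the same way shows that no flat front of any orientation is pinned near the two-dimensional $E_*$.

From now on we place the origin at the center of the nucleus. For a cell-centered nucleus, the sites are shifted by $h/2$ along each axis. This reverses the sign of $g$ in Eq.~(\ref{K}) and below, and changes nothing else.

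We now build the barriers in the chain. Set $\epsilon=e^{-2\lambda y}$, so that $F_0=16\epsilon/\pi$ and $A\lesssim\epsilon\le CA^{1/2}$. For large $z$, the maximum principle applied to Eq.~(\ref{K}) gives $K=O(e^{-0.9z})+O_*(A^{\sqrt2})$. Variation of constants then yields, at the sites,
\begin{equation}
K(z)=c_0e^{-\lambda z}+O(e^{-2.7z})+O_*(A^{\sqrt2}).
\label{tail}
\end{equation}
Comparison with $K=\Phi_0+O(h^2)$ at $e^{-z}\approx h^{2/3}$ gives $c_0=4+o(h)$. The equation
\[
-P_1''+P_1\cos\Phi_0=\left(2-\tfrac\pi2e^{-z}\right)\sech^2z
\]
has a solution $P_1=O(e^{-0.9|z|})$, because its right side is orthogonal to $\sech z$. We take
\[
u_y^\pm=\arcsin F+K(x-y)+K(-x-y)-2\pi+F_0\left[P_1(x-y)+P_1(-x-y)\right].
\]

By symmetry it suffices to consider $x\ge0$. There the left kink equals $2\pi-T$, where $T=K(z+2y)$ and $z=x-y$. Equations~(\ref{K}) and (\ref{identity}) give
\[
\Res(u_y^\pm)=E-F+(F_0-T)(1-\cos K)+F_0\,(P_1''-P_1\cos\Phi_0)+O(h^2\epsilon).
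\]
The remainder includes the terms $T^2\sin K$, $T^3$, and $F_0P_1(-x-y)$, which are $O(\epsilon^{1.3})$. By Eq.~(\ref{tail}),
\[
(F_0-T)(1-\cos K)=(2F_0-8\epsilon e^{-z})\sech^2z+o(h\epsilon)
\]
uniformly for $z\ge-y$. Indeed, for $|z|\le2\ln(1/h)$ we use $K=\Phi_0+O(h^2)$, and for larger $|z|$ both sides are $o(h\epsilon)$. The main term cancels against the one containing $P_1$. This proves Eq.~(\ref{barrier}) for $d=1$.

In the plane we set $\epsilon=1/y$, so that $A\lesssim\epsilon^{3/2}$ and $\epsilon\le CA^{1/2}$. The required accuracy is now $o(h\epsilon^2)$. This is much smaller than the residual $r$ itself, so we must treat the curvature to second order and correct for $r$ along the whole curve.

Consider a convex curve $\gamma(s)=(X,Y)$ with arclength $s$, outward normal $\nu(\theta)$, and curvature $\kappa=\theta_s=\epsilon[1+o(1)]$. Write $x=\gamma(s)+z\nu$ for $|z|\le y/2$. A step $e$ to a neighboring site, with components $e_\nu$ and $e_\tau$, changes these coordinates according to
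\begin{align*}
z(x+e)&=z+e_\nu+\tfrac12\kappa e_\tau^2-\tfrac12\kappa^2(z+e_\nu)e_\tau^2+\tfrac16\kappa_se_\tau^3+\cdots,\\
\theta(x+e)&=\theta+\kappa e_\tau-\kappa^2(z+e_\nu)e_\tau+\tfrac12\kappa_se_\tau^2+\cdots,\\
\kappa(x+e)&=\kappa+\kappa_se_\tau+\cdots.
\end{align*}
The remainders are bounded by $(1+z^2)(\epsilon^3+\epsilon|\kappa_s|+|\kappa_{ss}|)$, maximized over a nearby arc of length $O(h)$. The coefficient of $\kappa$ in $\Delta_h\Phi$ is the even function
\[
B=h^{-2}\sum_e\left[\tfrac12e_\tau^2\,\Phi'(z+e_\nu)+e_\tau\,\partial_\theta\Phi(z+e_\nu)\right]=\Phi_0'+O(h^2).
\]
It defines the stiffness $\sigma(\theta)=\langle B,\Phi'\rangle=8+O(h^2)$, which has the symmetry of the square. The constant in Eq.~(\ref{F}) is
\[
\varrho=\frac1{2\pi}\int_0^{\pi/4}\sigma(\theta)(\cos\theta+\sin\theta)\,d\theta.
\]

Let $f=\sigma\kappa/2\pi$. We claim that there are correctors $P,Q,\tilde Q\in\mathcal X$, smooth in $\theta$ and of size $O_*(1)$, such that $U=\Phi+\kappa P+\kappa^2Q+\kappa_s\tilde Q$ satisfies
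\begin{equation}
\Delta_hU-(1-f^2/2)\sin U+f(1-\cos U)=r+O_*\!\left(\epsilon^3+\epsilon A+\epsilon|\kappa_s|+|\kappa_{ss}|\right).
\label{curved}
\end{equation}
At first order we need $LP=B+(\sigma/2\pi)(1-\cos\Phi)$. The right side is orthogonal to $\Phi'$ by the definition of $\sigma$, and $P$ is even.

At second order we use the substitution $(z,e,\kappa,f,\kappa_s)\to(-z,-e,-\kappa,-f,\kappa_s)$. It reverses the signs of $z(x+e)$ and $\kappa(x+e)$, and it preserves $\theta(x+e)$. Since $\Phi-\pi$ is odd and $P$ is even, the forcing terms proportional to $\kappa^2$ and $\kappa_s$ are odd in $z$. They are therefore orthogonal to $\Phi'$, and they determine $Q$ and $\tilde Q$. The correctors are computed with $M$ in place of $m$, which costs $O_*(\epsilon A)$. Their decay absorbs the powers of $z$ in the remainders. This proves Eq.~(\ref{curved}).

Next we remove the oscillating part of $r$, working near the top of the curve. By the periodicity of $m$, the linearized lattice operator acts on $e^{i\Omega z}V(z)$ through the symbol $m(\omega\nu+k\tau)$, where $k=(2\pi/h)\sin\theta$. We therefore study $\mathcal L=M(D\nu+k\tau)+\cos\Phi$ for $h|k|\le\delta$, and we claim that
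\begin{equation}
\mathcal L\ge ck^2\quad\text{on }L^2 .
\label{gap}
\end{equation}
For $|k|$ above a large constant this follows from the lower bound on $M$. For bounded $k$, Taylor's formula gives
\[
M(\omega\nu+k\tau)=M(\omega\nu)+k\,p(\omega)+k^2\left\{1+O(h^2)[1+M(\omega\nu)]\right\},
\]
where $p$ is odd and $|p|\le ChM(\omega\nu)$. Write $V=\alpha\Phi'+V_1$, with $V_1$ orthogonal to $\Phi'$ in the norm $\|\cdot\|_M$. Oddness gives $\langle p(D)\Phi',\Phi'\rangle=0$. Hence
\[
\langle\mathcal LV,V\rangle\ge c\|V_1\|_M^2+k^2\|V\|_{L^2}^2-Ch|k|\left(|\alpha|\,\|V_1\|_M+\|V_1\|_M^2\right)-Ch^2k^2\left(|\alpha|^2+\|V_1\|_M^2\right).
\]
For small $h$ the right side is at least $k^2\|V\|_{L^2}^2/2$, which proves Eq.~(\ref{gap}).

This bound carries over to $\mathcal X$. The equation $\mathcal LV=\rho$ is equivalent to
\[
V=[1+M(D\nu+k\tau)]^{-1}\left[(1-\cos\Phi)V+\rho\right].
\]
The multiplier here is $\mathcal G_0+h^2$ times a uniformly bounded multiplier. Also, $\mathcal G_0\sech^2z$ is compact on $\mathcal X$. It follows that $\|V\|\le\frac12\|V\|+C\|V\|_{L^2}+C\|\rho\|$, and the Fredholm alternative gives $\|\mathcal L^{-1}\|\lesssim\theta^{-2}$. Finally, $\mathcal L$ is smooth and even in $\theta$, so $\|\partial_\theta\mathcal L\|\lesssim|\theta|$.

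The inverse of $\mathcal L$ is singular at $\theta=0$, and there we use $W$ instead. Put $\theta_0=\epsilon^{1/5}$. Let $\chi(\theta)$ be a smooth even cutoff on the scale $\theta_0$, decreasing from $1$ at $|\theta|\le\theta_0$ to $0$ at $|\theta|\ge2\theta_0$. Define
\[
V=\chi W+(1-\chi)\mathcal L^{-1}\rho_\theta,\qquad v=2\,{\rm Re}\left[e^{i\Omega z}V\right].
\]
The preceding bounds and Eq.~(\ref{W}) give
\[
\|V\|\lesssim\frac{A}{\theta^2+\theta_0^2},\qquad
\|\partial_\theta V\|\lesssim\frac{A}{(\theta^2+\theta_0^2)^{3/2}},\qquad
\mathcal LV=\rho_\theta-\tfrac i2\chi g(1-\cos\Phi)+O_*(\chi A\theta^2).
\]

We evaluate $\Delta_hv$ by freezing $\theta$ and replacing $z(x+e)$ by $z+e_\nu$. This costs $O_*(\epsilon\|V\|+\epsilon\|\partial_\theta V\|)$. Replacing $m$ by $M$ costs $O_*(A\|V\|)$. The height of a site is $Y+z\cos\theta$, so $e^{i\Omega z}=e^{-2\pi iY/h}$ at every site. Altogether,
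\begin{equation}
r+\Delta_hv-v\cos\Phi=\chi g\sin(2\pi Y/h)\,(1-\cos\Phi)+O_*(\mathcal R),\qquad
\mathcal R=\epsilon^{2.1}+\frac{\epsilon^{1.9}\,\theta_0^2}{\theta_0^2+\theta^2}.
\label{osc}
\end{equation}
The first term of $\mathcal R$ covers $A^{\sqrt2}$, since $3\sqrt2/2>2.1$. The nonlinear terms $v^2$ and $\epsilon v$ are also $O_*(\mathcal R)$. Near the other three axis points, $v$ is defined by symmetry.

The error $\mathcal R$ exceeds $\epsilon^2$ near the axes, but its average along the curve is much smaller. We dominate it by an auxiliary field
\[
w(\theta)=\frac{\epsilon^{1.88}\,\theta_0^2}{\theta_0^2+\sin^22\theta},\qquad
\int(\epsilon^{2.08}+w)\,ds=O(\epsilon^{1.08}).
\]
Let $\zeta(\theta)\ge0$ be a fixed smooth bump around the diagonals, with the symmetry of the square and vanishing near the axes. For $0\le\theta\le\pi/4$ we define curves $\Gamma_y^\pm$, starting from $(X,Y)=(0,y)$ at $\theta=0$, by
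\begin{equation}
\frac{\sigma\kappa}{2\pi}=f=F(y)\pm(\epsilon^{2.08}+w)+\mu\zeta+\chi g\sin\frac{2\pi Y}{h},\qquad
X_s=\cos\theta,\quad Y_s=-\sin\theta.
\label{shape}
\end{equation}
The parameter $\mu$, with $|\mu|\le\epsilon^2$, will be used to close the curve.

Reflections produce a smooth closed curve if $X=Y$ at $\theta=\pi/4$. This condition reads $\mathcal Y=y$, where $\mathcal Y=\int(\cos\theta+\sin\theta)\,ds$ over the arc. Since $\zeta$ and $\chi$ have disjoint supports, $\mathcal Y$ is strictly decreasing in $\mu$. Multiplying Eq.~(\ref{shape}) by $\cos\theta+\sin\theta$ and integrating, we obtain
\begin{equation}
\varrho=F\mathcal Y+gI+\mu\int\zeta(\cos\theta+\sin\theta)\,ds+O(\epsilon^{1.08}),\qquad
I=\int\chi\,(\cos\theta+\sin\theta)\sin\frac{2\pi Y}{h}\,ds.
\label{balance}
\end{equation}

We split $I$ at $\theta_1=\epsilon^{0.45}$. For $\theta\ge\theta_1$ we substitute $ds=-dY/\sin\theta$ and integrate by parts. The amplitude $\chi(1+\cot\theta)$ is monotone, so this part is $O(h/\theta_1)$. For $\theta\le\theta_1$ the radius of curvature is $R_0[1+O_*(\epsilon^{1/2})]$, where $R_0=\sigma(0)/2\pi F=y[1+O(h^2)]$. Hence $Y=y-s^2/2R_0+O_*(\epsilon^{0.4})$ there. This leaves a Fresnel integral:
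\[
I=\int_0^\infty\sin\Bigl(\frac{2\pi y}{h}-\frac{\pi s^2}{hR_0}\Bigr)ds+O_*(\epsilon^{-0.45})
=\frac{\sqrt{hy}}{2}\left[\sin\Bigl(\frac{2\pi y}{h}-\frac\pi4\Bigr)+o(1)\right].
\]
In our range of sizes, $g\sqrt{hy}=O(h\epsilon)$. By the definition (\ref{F}) of $F$, Eq.~(\ref{balance}) becomes
\[
F(\mathcal Y-y)=-\mu\int\zeta(\cos\theta+\sin\theta)\,ds+o(h\epsilon).
\]
The integral is of order $1/\epsilon$. The curve therefore closes for a unique $\mu=o(h\epsilon^2)$, which is continuous in $y$.

We can now assemble the barriers. Let $\psi(z/y)$ be a smooth cutoff, equal to $1$ for $|z|\le y/4$ and to $0$ for $|z|\ge y/2$. Put
\[
\tilde E=F\pm\epsilon^{2.08}+\psi\,(\pm w+\mu\zeta),\qquad
u_y^\pm=\arcsin\tilde E+\psi\,(U+v)+2\pi(1-\psi)\mathbf 1_{z<0}.
\]
Differentiating Eq.~(\ref{shape}) gives $\kappa_s\lesssim\epsilon^{1.7}$ and $\kappa_{ss}\lesssim\mathcal R$. Also $\Delta_h\arcsin\tilde E\lesssim\epsilon^{2.6}$.

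Where $\psi=1$, we have $\tilde E-f=-\chi g\sin(2\pi Y/h)$. When Eqs.~(\ref{curved}) and (\ref{osc}) are inserted into Eq.~(\ref{identity}), this difference cancels the pinning force. What remains is $\Res(u_y^\pm)=E-\tilde E+O_*(\mathcal R)$. Where $\psi<1$, the profiles have decayed and the error is $O_*(\epsilon^{2.6})$. In both regions the error is smaller than $\epsilon^{2.08}+\psi w$. This proves the two inequalities in Eq.~(\ref{barrier}). Moreover, $u_y^\pm=\Phi_0(z)+O(h^2)$.

It remains to locate the curves. The support function $H=\gamma\cdot\nu$ satisfies $H''+H=1/\kappa$, with $H(0)=y$ and $H'(\pi/4)=0$. Therefore
\[
H(\theta)=\sqrt2\,y\cos\bigl(\tfrac\pi4-\theta\bigr)-\int G(\theta,\theta')\,ds',\qquad
G=\sqrt2\,\sin\theta_<\,\cos\bigl(\tfrac\pi4-\theta_>\bigr)\ge0,
\]
where $\theta_<$ and $\theta_>$ are the smaller and the larger of $\theta,\theta'$. We substitute $F\,ds'=\sigma\,d\theta'/2\pi-(f-F)\,ds'$. The auxiliary fields contribute $O(\epsilon^{0.08})+o(h)$. The oscillating term contributes $O(hg/\epsilon)=O_*(\epsilon^{1/2})$, by integration by parts, because $\chi G/\sin\theta'$ has bounded variation. Thus
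\begin{equation}
H(\theta)=\sqrt2\,y\cos\bigl(\tfrac\pi4-\theta\bigr)-\frac{J(\theta)}{F(y)}+o(h),\qquad
J=\frac1{2\pi}\int_0^{\pi/4}G\sigma\,d\theta'\ge0.
\label{support}
\end{equation}
The signed distance to a convex curve is $z=\max_\theta(x\cdot\nu-H)$. The two curves $\Gamma_y^\pm$ thus give distances that differ by $o(h)$. We take $\Gamma_y=\Gamma_y^+$, and Eq.~(\ref{barrier}) is proved for $d=2$.

We now deduce statement ({\it i}). By Eq.~(\ref{barrier}), $u^-=u_{y_1}^-$ is a strict subsolution and $u^+=u_{y_2}^+$ is a strict supersolution. Since $F'=O(S)$, both $y-y_1$ and $y_2-y$ lie between $c_1h$ and $h$, for some $c_1(\eta)>0$. The right side of Eq.~(\ref{support}) increases with $y$ and with $F$. The fronts of $u^-$, $\varphi_y$, and $u^+$ are therefore nested, with gaps of order $h$. In the chain this is immediate.

Call the {\it core} the set $|z|\le z_0$, with $z_0$ a large constant. In the core $\Phi_0'$ is bounded away from zero, so $u^+-\varphi_y$ and $\varphi_y-u^-$ exceed a fixed multiple of $h$. Outside the core both barriers lie near the same well. At infinity they lie on either side of $u_-$. The trapping rule gives the stable nucleus.

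To treat nearby initial data we use a barrier of the Fife--McLeod type~\cite{fife}. Consider $\bar u=\Phi(z-\xi)+q$, cut off as above for $d=2$, with
\[
q=2ch\,e^{-t/4}+\epsilon^{1/4},\qquad\dot\xi=Cq,\qquad\xi(0)=0.
\]
The residual of $\Phi(z-\xi)$ is $O(\epsilon^{1/3})$. The term $-Cq\Phi'$ dominates $\bar u_t-\Res(\bar u)$ in the core, and the term $q\cos\Phi$ dominates outside it. Hence $\bar u$ is a supersolution for $t\le h^{-2}$. During this time $\xi\le8Cch+o(h)$. For small $c$, a solution starting within $ch$ of $\varphi_y$ thus stays below $u^+$ in the core.

Outside the core, $u^++he^{-t/2}-\epsilon^3$ is a supersolution as long as it exceeds $u^+$. It reaches $u^+$ at a time $O(1/h)$, and the solution then lies below $u^+$ everywhere. The lower bound is symmetric. The solution has entered the invariant set, which completes the proof of ({\it i}).

For statement ({\it ii}), note that $b$ is bounded away from $1$ from below. All roots of $F=E$ lie within $O(h)$ of the root of $F_0=E$, and there $F'\le-cS$. So the root $y$ is unique. Choose $\eta'>0$ so small that $u^-_{y+\eta'h}\le\varphi_y+\eta h$, which is possible by Eqs.~(\ref{barrier}) and (\ref{support}). Let $y_{\max}=y+1$ for $d=1$ and $y_{\max}=2y$ for $d=2$. The functions $u^-_{y'}$ with $y+\eta'h\le y'\le y_{\max}$ are all strict subsolutions. For $y'-y=O(h)$ this follows from the slope of $F$. For larger $y'$ it follows because the oscillation of $F$ is only $O(hS)$.

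The flow from $u^-_{y+\eta'h}$ increases to a stationary state $u^\infty$, and sliding gives $u^\infty\ge u^-_{y_{\max}}$. At this size $E-F$ is of order $E$, which is much larger than $|g|$. A translation by any real vector changes only the phases of the pinning terms, and so it changes the residual by $O(|g|)+o(hS)$. All translates of $u^-_{y_{\max}}$ are thus strict subsolutions. Sliding once more, we find $u^\infty\ge2\pi-1$ everywhere. The maximum principle then gives $u^\infty\ge u_+$.

The solution starting from $\varphi_y+\eta h$ is also bounded above by the uniform solution starting from $2\pi+1$. It therefore tends to $u_+$. Collapse is proved in the same way with the supersolutions $u^+_{y'}$, taking $y'$ down to $y-1$ or $y/2$. This completes the proof of ({\it ii}).

The mechanism behind Eq.~(\ref{Estar}) is a balance of stiffnesses, whereas depinning is a balance of forces. In the chain, the pinning force varies over one lattice spacing, and the attraction of the kinks varies over the kink width. The ratio of these lengths produces the factor $\sqrt\beta$. In the plane, the pinning forces cancel along the curve except on four arcs of length $\sqrt{hy}$ around the axes. The same stationary-phase effect governs the count of lattice points in a convex domain~\cite{hlawka}. These arcs carry a negligible part of the total force. However, their stiffness is of order $E_c\sqrt{y/h}$, and it only has to exceed the negative stiffness, of order $1/y$, of the dilation mode. This gives the exponent $2/3$.

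In conclusion, we have proved that discreteness stabilizes nuclei far above the depinning threshold. The hysteresis factor is at least $\pi\sqrt\beta$ in the chain and $(4\pi\sqrt\beta/E_c)^{1/3}$ on the square lattice, to leading order. We have also obtained the windows of stability and the size at which trapping begins. Our results are asymptotic, and we have not estimated how large $\beta$ must be. The converse statement ({\it ii}) concerns the critical nucleus. It does not exclude stable states of quite different shape above $E_*$, or minima whose basins have width $o(h)$. Such states, three-dimensional lattices, and thermal escape from the traps remain open problems.

\end{document}
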